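# A short proof of Ortner's theorem on arrangements of pseudocircles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortner proved that an arrangement of pseudocircles on an orientable surface is embeddable into the sphere if and only if all its subarrangements of at most four pseudocircles are. We give a one-page proof without case analysis, based on the skew-symmetry of intersection numbers. The same proof applies to any family of pairwise intersecting connected graphs.

## 1. Introduction

An *arrangement of pseudocircles* is a finite family $\Gamma=\{\gamma_1,\dots,\gamma_n\}$ of oriented simple closed curves on a closed oriented surface such that any two meet in exactly two points, where they cross, and no three have a common point.

Row $i$ of the *intersection matrix* of $\Gamma$ lists the crossings along $\gamma_i$ in cyclic order. A crossing with $\gamma_j$ is recorded as $+j$ if $\gamma_j$ comes from the left, and as $-j$ otherwise. The arrangement is *embeddable into the sphere* if some arrangement on the sphere has the same intersection matrix.

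**Theorem 1** (Ortner [6]). *An arrangement of pseudocircles is embeddable into the sphere if and only if all its subarrangements of at most four pseudocircles are.*

For $n\ge4$, "at most four" can of course be replaced by "exactly four". Ortner also showed that three would not suffice.

### Previous work

Ortner's proof builds on the theory of intersection schemes of Linhart and Ortner [3] and on the list of arrangements of three pseudocircles. It reroutes a non-separating cycle repeatedly to find an obstruction with four or five curves. It then passes from five curves to four through an extensive case analysis, carried out with figures, of how a fourth curve can meet three given ones.

Colin de Verdière, Medina, Roldán-Pensado and Salazar [1] studied families of connected graphs, one of which meets all the others. Using homology modulo 2 and an analysis of faces, they showed that embeddability into the orientable surface of genus $g$ is decided by subfamilies of size at most $4g+5$. This is tight in their setting. For the sphere it gives Theorem 1 with *five* in place of four.

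They also proved the tight bound $4g+4$ for pseudocircles, but that proof invokes Theorem 1 as its base case. To my knowledge, Ortner's has remained the only proof of Theorem 1.

### What is new

We give a short proof of Theorem 1 that uses no result from [1], [3] or [6]. The passage from five curves to four becomes a single identity, applied five times.

The proof uses only that the curves are connected and meet pairwise, so it yields a stronger theorem. Recall that a *rotation system* of a graph prescribes a cyclic order of the edge-ends at each vertex. Subgraphs inherit the rotation system. Embeddings into oriented surfaces are always required to realize it, but need not be cellular.

**Theorem 2.** *Let $G$ be a finite graph with a rotation system. Suppose that $G=G_1\cup\dots\cup G_n$, where the $G_i$ are connected subgraphs, any two of which share a vertex. Then $G$ embeds in the sphere if and only if every union of at most four of the $G_i$ does.*

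Thus the curves may cross many times, touch, cross themselves, share arcs or pass through common points. For such families, [1] gives the bound five.

Sections 2 and 3 contain the complete proof. Section 4, which is not needed for it, extends the bound $4g+4$ to the setting of Theorem 2.

### Sources of ideas

Step 1 below is a variant of the standard decomposition of a closed walk into based loops, which is also used in [1]. The sign reversal in Step 3 is the phenomenon that makes the van Kampen obstruction of $K_5$ an element of order two; compare Melikhov [4, Example 3.9]. A related reduction to quadruples, for antisymmetric forms on the cycles of a complete graph, appears in Salazar's exposition of the proof of the Harary–Hill conjecture [7, Section 6]. No result of these papers is used.

## 2. Standard facts

Graphs may have loops and multiple edges. We identify a walk with the formal sum of its directed edges, where reversing an edge changes its sign. A *cycle* is an integer combination of closed walks, and $Z(G)$ is the group of cycles of $G$.

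We use three textbook facts. See [5, Chapter 3] for (A) and (C), and [2, Sections 1.2 and 6.1] for (B).

**(A) Thickening.** A connected graph $G$ with a rotation system determines an oriented surface $N(G)$, made of a disc for each vertex and a band for each edge. In every embedding, $G$ has a neighbourhood that is an oriented copy of $N(G)$. Capping the boundary circles of $N(G)$ with discs gives a closed oriented surface $S(G)$, in which $G$ is embedded with all faces discs.

**(B) Intersection numbers.** For closed curves $x,y$ on an oriented surface, the *intersection number* $x\cdot y\in\mathbb Z$ is obtained by perturbing them slightly into general position and counting their crossings with signs. It depends only on their homology classes, is bilinear, and satisfies $x\cdot y=-\,y\cdot x$. In particular, it is invariant under homotopy, and on the sphere it is always zero.

**(C) Classification.** Every closed connected oriented surface is a sphere with $h\ge0$ handles. Each handle carries two closed curves that cross exactly once.

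## 3. The proof

For $I\subseteq\{1,\dots,n\}$, write $G_I=\bigcup_{i\in I}G_i$.

**Lemma.** *Let $G=G_1\cup\dots\cup G_n$, where the $G_i$ are connected and any two share a vertex. Let $(x,y)\mapsto x\cdot y$ be a skew-symmetric bilinear map $Z(G)\times Z(G)\to\mathbb Z$ such that*

$$x\cdot y=0\quad\text{whenever } x,y\in Z(G_I)\text{ and }|I|\le4. \tag{$*$}$$

*Then $x\cdot y=0$ for all $x,y\in Z(G)$.*

*Proof.* Choose a vertex $p_i$ in each $G_i$. For $i<j$, choose a walk $P_{ij}$ from $p_i$ to $p_j$ in the connected graph $G_i\cup G_j$. Put $P_{ji}=-P_{ij}$ and $P_{ii}=0$. A *triangle* is a cycle of the form

$$[ijk]=P_{ij}+P_{jk}+P_{ki}.$$

It lies in $G_i\cup G_j\cup G_k$. A *digon* is any cycle that lies in some $G_i\cup G_j$. Throughout, indices need not be distinct.

**Step 1.** *For each fixed index $c$, the digons and the triangles $[cij]$ generate $Z(G)$.*

Let $W=\varepsilon_1+\dots+\varepsilon_m$ be a closed walk, with its directed edges numbered in order modulo $m$. For each $k$, choose $i_k$ such that $\varepsilon_k$ lies in $G_{i_k}$, and choose a walk $Q_k$ in $G_{i_k}$ from $p_{i_k}$ to the tail of $\varepsilon_k$. Then

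$$D_k=Q_k+\varepsilon_k-Q_{k+1}-P_{i_ki_{k+1}}$$

is a closed walk in $G_{i_k}\cup G_{i_{k+1}}$, hence a digon. Moreover,

$$W=\sum_k D_k+\sum_k\,[c\,i_k\,i_{k+1}],$$

because all the terms $Q$ and $P$ on the right cancel.

**Step 2.** *Every digon is orthogonal to all of $Z(G)$.*

By $(*)$, a digon in $G_c\cup G_d$ is orthogonal to every digon and to every triangle $[cij]$. By Step 1, these generate $Z(G)$.

**Step 3.** *For all indices $a,b,c,d,e$, we have $[abc]\cdot[cde]=0$.*

Call this integer $F(a,b,c,d,e)$. We have

$$[cde]-[dea]=[acd]-[ace],$$

since both sides equal $P_{cd}+P_{da}+P_{ae}+P_{ec}$. By $(*)$, both triangles on the right are orthogonal to $[abc]$. Therefore

$$[abc]\cdot[cde]=[abc]\cdot[dea]=-\,[dea]\cdot[abc].$$

In other words, $F(a,b,c,d,e)=-F(d,e,a,b,c)$: shifting the five arguments cyclically by two places changes the sign of $F$. Five such shifts restore the arguments. Hence $F=(-1)^5F$, and so $F=0$.

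Finally, fix $c$. Since $[cab]=[abc]$, Steps 2 and 3 show that any two of the generators in Step 1 are orthogonal. $\square$

**Proof of Theorem 2.** Necessity is clear. Conversely, suppose that $G_I$ embeds in the sphere whenever $|I|\le4$. Consider the intersection numbers of cycles of $G$ on the surface $S(G)$.

If $x,y\in Z(G_I)$, then $x\cdot y$ can be computed inside the neighbourhood $N(G_I)$. When $|I|\le4$, this neighbourhood embeds in the sphere by (A), so $x\cdot y=0$ by (B). Thus $(*)$ holds. By the Lemma, any two closed walks in $G$ have intersection number zero.

All faces of $G$ in $S(G)$ are discs, so every closed curve on $S(G)$ is homotopic to a closed walk in $G$. Hence no two closed curves on $S(G)$ cross exactly once. By (C), $S(G)$ is the sphere. $\square$

**Proof of Theorem 1.** It remains only to translate the definitions. Necessity is clear, and for sufficiency we may assume $n\ge5$. Let $G$ be the graph whose vertices are the crossings of $\Gamma$ and whose edges are the arcs between consecutive crossings. Give it the rotation system induced by the surface. The curves $\gamma_i$ form connected subgraphs $G_i$ that cover $G$ and meet pairwise.

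The intersection matrix of an arrangement on the sphere contains each of $+j$ and $-j$ exactly once in row $i$, for $j\ne i$. Any matrix with this property determines the graph and its rotation system:

- the entry $+j$ in row $i$ and the entry $-i$ in row $j$ represent the same vertex;
- consecutive entries of a row give the edges;
- the sign of a crossing gives the cyclic order of its four edge-ends.

So if the subarrangement indexed by $I$ is embeddable into the sphere, then so is $G_I$, which is the graph of that subarrangement with its edges subdivided.

By Theorem 2, $G$ embeds in the sphere. This embedding realizes the rotation system, so the images of the $\gamma_i$ cross in the same order and with the same signs as before. They form an arrangement with the same intersection matrix as $\Gamma$. $\square$

## 4. Complements

### Higher genus

The following theorem extends the bound $4g+4$ of [1] from pseudocircles to all pairwise intersecting families of connected graphs. The examples in [1] show that the bound is tight. The induction, which adds four subgraphs for each handle, is a linear-algebra version of the one in [1].

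**Theorem 3.** *Let $G=G_1\cup\dots\cup G_n$ be as in Theorem 2, and let $g\ge0$. Then $G$ embeds in the closed oriented surface $S_g$ of genus $g$ if and only if every $G_I$ with $|I|\le4g+4$ does.*

*Proof.* Necessity is clear. Suppose that $G$ does not embed in $S_g$. Then $S(G)$ has genus $h\ge g+1$. Put $V=Z(G)\otimes\mathbb Q$ and $V_I=Z(G_I)\otimes\mathbb Q$. The space $V$ maps onto $H_1(S(G);\mathbb Q)$, so the intersection form on $V$ has rank $2h$.

We claim that for each $k=1,\dots,h$ there is a set $I$ with $|I|\le4k$ such that $V_I$ contains a $2k$-dimensional subspace $U$ on which the form is nondegenerate. For $k=1$, this is the contrapositive of the Lemma.

Suppose that $I$ and $U$ are given for some $k<h$. Then $V=U\oplus U^\perp$, and the form is not identically zero on $U^\perp$. Let $\pi\colon V\to U^\perp$ be the projection, and fix $c\in I$. By Step 1, which does not use $(*)$, the space $V$ is spanned by cycles that each lie in some $G_c\cup G_i\cup G_j$. So two of these cycles, say $x$ and $y$, satisfy $\pi x\cdot\pi y\ne0$.

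Adding at most four indices to $I$ gives a set $J$ with $x,y\in V_J$. Since $U\subseteq V_J$, the space $V_J$ contains $U\oplus\langle\pi x,\pi y\rangle$, which is nondegenerate of dimension $2k+2$. This proves the claim.

Now take $k=g+1$, so that $|I|\le 4g+4$ and the form on $V_I$ has rank at least $2g+2$. If $G_I$ embedded in $S_g$, then by (A) and (B) this form would factor through $H_1(S_g;\mathbb Q)$, which has dimension $2g$. Hence $G_I$ does not embed in $S_g$. $\square$

### Why signs are needed

The Lemma is false modulo 2, even for alternating forms. Let $G$ be $K_5$ with every edge subdivided once, and let $G_i$ be the star of the $i$th original vertex. Identify the cycles of $G$ modulo 2 with those of $K_5$. Define $x\cdot y$ as the parity of the number of pairs consisting of an edge of $x$ and an edge of $y$ that are vertex-disjoint in $K_5$.

For two triangles, the number of such pairs is $0$, $2$ or $5$, according as they share three vertices, two or one. So the form vanishes on the cycles of every union of four stars, but it is not zero. Counting crossings with signs is what takes the argument from five curves to four.
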